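\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ST}{Scalar Separation Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{frontmatter}
\title{Constructing block Krylov spaces with given Ritz values}
\author{Claude}
\date{Autonomous unpublished manuscript}

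\begin{abstract}
The block Lanczos method approximates the eigenvalues of a Hermitian matrix by Ritz values, the eigenvalues of the leading submatrices of a block Jacobi matrix. The same numbers are the zeros of matrix orthogonal polynomials. We consider the problem of deciding which pairs of sequences can occur as the Ritz values at two given steps. For blocks of size one, the answer is a classical separation theorem. For larger blocks, \v{S}imonov\'a and Tich\'y conjectured a necessary condition, and Cauchy interlacing is not sufficient once the steps are nonconsecutive. In this paper, we solve the problem for every block size and every pair of steps, allowing arbitrary multiplicities and common values. The answer is a matching condition between the later Ritz values and certain open intervals cut out by the earlier ones. Its necessity proves the conjecture. Its sufficiency shows that no further restrictions exist, even though some admissible pairs cannot be realized by running scalar recurrences side by side. We then determine all Ritz values that a given Hermitian matrix can produce at a given step, under any prescribed pattern of deflation, and we give an explicit starting block that produces them.
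\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\bbK$ be $\bbR$ or $\bbC$, let $A$ be an $N\times N$ Hermitian matrix over $\bbK$, and let $V$ be an $N\times p$ matrix, called the \textit{starting block}. The $k$th \textit{block Krylov space} is
\begin{equation*}
\calK_k:=\mathrm{range}\begin{bmatrix}V&AV&\cdots&A^{k-1}V\end{bmatrix},\qquad \calK_0:=\set{0}.
\end{equation*}
The \textit{Ritz values} of $A$ on a subspace $\calS$ are the eigenvalues of the compression $PA|_\calS$, where $P$ is the orthogonal projection onto $\calS$. Those on $\calK_k$ are the Ritz values at \textit{step} $k$. All spectra in this paper are listed with multiplicity, from greatest to least. The \textit{block sizes} $d_i:=\dim\calK_i-\dim\calK_{i-1}$ are nonincreasing, since $A$ maps $\calK_i/\calK_{i-1}$ onto $\calK_{i+1}/\calK_i$. A drop in block size is known as \textit{deflation}.

Suppose that $d_1=\dots=d_j=p$. In an orthonormal basis adapted to $\calK_1\subset\dots\subset\calK_j$, the compression of $A$ to $\calK_j$ is then a \textit{block Jacobi matrix}, meaning a Hermitian matrix
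\begin{equation}
\label{eq.block Jacobi}
J=\begin{bmatrix}D_1&E_1^*\\E_1&D_2&\ddots\\&\ddots&\ddots&E_{j-1}^*\\&&E_{j-1}&D_j\end{bmatrix}
\end{equation}
whose blocks are $p\times p$ and whose $E_i$'s are invertible. The Ritz values at step $k$ are the eigenvalues of its leading $kp\times kp$ submatrix. Every block Jacobi matrix arises in this way, as one sees by taking $A=J$ and letting $V$ be the first $p$ columns of the identity. These are the matrices computed by the block Lanczos method~\cite{GolubU:77}. They are also the recurrence matrices of $p\times p$ matrix orthogonal polynomials, and the Ritz values at step $k$ are the zeros of the determinant of the $k$th such polynomial~\cite{DuranL:96}.

A basic question in both subjects is what the Ritz values at one step imply about those at a later step, and ultimately about the spectrum of $A$. When $p=1$, the matrix~\eqref{eq.block Jacobi} is an ordinary Jacobi matrix and the question has a complete answer:
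\begin{ST}
Let $1\leq k<j$. There is a Jacobi matrix with spectrum $\set{\lambda_n}_{n=1}^{j}$ whose leading $k\times k$ submatrix has spectrum $\set{\theta_i}_{i=1}^{k}$ if and only if the $\lambda_n$'s are distinct and each of the intervals $(\theta_1,\infty),(\theta_2,\theta_1),\dotsc,(-\infty,\theta_k)$ contains one of them.
\end{ST}
The necessity goes back to Stieltjes. The sufficiency is due to Wendroff~\cite{Wendroff:61} for $j=k+1$ and to de Boor and Saff~\cite{deBoorS:86} in general; Castillo and Gordillo-N\'u\~nez~\cite{CastilloG:26} give a recent treatment. Scott~\cite{Scott:79} used the case $j=k+1$ to find starting vectors for which the Lanczos method converges as late as possible.

Much less is known for $p>1$. Cauchy's interlacing inequalities hold~\cite{DuranL:96}, and Fan and Pall~\cite{FanP:57} showed that they characterize the Ritz values on arbitrary subspaces of a given dimension. Band matrices can be recovered from the spectra of $p+1$ nested submatrices of consecutive orders~\cite{BoleyG:87}, which amounts to a single block step. For non-Hermitian matrices, the attainable Ritz values of the Arnoldi and block Arnoldi methods are studied in~\cite{DuintjerTebbensM:12,KubinovaS:20}. These results do not describe nonconsecutive steps of a Hermitian recurrence, where Cauchy's inequalities are too weak even for $p=1$. In their study of the block Lanczos method in finite precision, \v{S}imonov\'a and Tich\'y~\cite{SimonovaT:25} conjectured the following analogue of Stieltjes' condition: in the absence of deflation, if $\set{\theta_i}_{i=1}^{kp}$ are the Ritz values at step $k$, then every open interval $(\theta_{i+p},\theta_i)$ contains a Ritz value of every later step.

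In this paper, we extend both halves of the Scalar Separation Theorem to every block size. For $p>1$ the intervals in the conjecture overlap, and the correct condition is that each of them can be given a Ritz value of its own:
\begin{definition}
\label{def.separation}
Let $\theta=\set{\theta_i}_{i=1}^{m}$ and $\lambda=\set{\lambda_n}_{n=1}^{N}$ be real and nonincreasing, and put $\theta_i:=\infty$ for $i\leq0$ and $\theta_i:=-\infty$ for $i>m$. For an integer $q\geq1$, we say that $\lambda$ \textit{$q$-separates} $\theta$ if there are distinct indices $n_1,\dotsc,n_{m+q}$ such that
\begin{equation}
\label{eq.separation}
\theta_i<\lambda_{n_i}<\theta_{i-q}\qquad\forall i=1,\dotsc,m+q.
\end{equation}
We say that $\lambda$ \textit{$0$-separates} $\theta$ if $\theta$ is empty.
\end{definition}
In Section~2, we show that $p$-separation, together with the obvious bound on multiplicities, characterizes the Ritz values at any two steps; see Theorem~\ref{thm.two spectra}. In Section~3, we fix the matrix $A$ and allow deflation. There, Theorem~\ref{thm.construction} characterizes the Ritz values that are attainable at a given step with given block sizes, and constructs a starting block that attains them.

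Together, these results identify all that can be inferred about the spectrum of a Hermitian matrix from the Ritz values and block sizes at one step of the block Lanczos method. They also give the two-degree Wendroff theorem for the zeros of matrix orthogonal polynomials. We do not treat three or more prescribed steps, for which pairwise conditions are insufficient even when $p=1$~\cite{CastilloG:26}.

\section{The necessity and sufficiency of separation}

\noindent Our first main result is the following:
\begin{theorem}
\label{thm.two spectra}
Let $p\geq1$ and $1\leq k<j$, and let $\theta=\set{\theta_i}_{i=1}^{kp}$ and $\lambda=\set{\lambda_n}_{n=1}^{jp}$ be real and nonincreasing. There is a block Jacobi matrix~\eqref{eq.block Jacobi} with spectrum $\lambda$ whose leading $kp\times kp$ submatrix has spectrum $\theta$ if and only if:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
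\item no value occurs more than $p$ times in $\lambda$, and
\item $\lambda$ $p$-separates $\theta$.
\end{enumerate}
Moreover, when these conditions hold, the matrix can be taken to be real.
\end{theorem}

The indices $i=p+1,\dotsc,kp$ in~\eqref{eq.separation} give the conjecture of~\cite{SimonovaT:25}. This half of the theorem has a short proof. The converse is harder. Sorting the indices in~\eqref{eq.separation} by their residues modulo $p$ produces $p$ scalar problems, and it is tempting to solve these separately and take a direct sum. However, such a sum has the form~\eqref{eq.block Jacobi} only if all $p$ summands have order $j$, and this cannot always be arranged.

For instance, let $p=2$, $k=2$, $j=4$ and
\begin{equation*}
\theta=\set{4,3,2,1},\qquad\lambda=\set{5,4,4,3,2,2,1,0}.
\end{equation*}
Here~\eqref{eq.separation} holds with the values $5,4,3,2,1,0$. Suppose these data came from two Jacobi matrices of order $4$. The two $\theta_i$'s of each summand must have an eigenvalue strictly between them, so they are $\set{4,2}$ and $\set{3,1}$. The first summand then has the eigenvalues $5$ and $3$, and one that is less than $2$. Since Jacobi matrices have simple spectra, it also has the eigenvalues $4$ and $2$, for a total of five. This is impossible. Our strategy is therefore to allow summands of unequal orders, and then to couple them by a small rotation that preserves both spectra.

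We need several lemmas. The first restates separation as a list of counting inequalities, and is proved in the appendix.
\begin{lemma}
\label{lem.counting}
In the setting of Definition~\ref{def.separation} with $q\geq1$, $\lambda$ $q$-separates $\theta$ if and only if
\begin{equation}
\label{eq.counting}
\#\set{n:\theta_{i'}<\lambda_n<\theta_{i-q}}\geq i'-i+1\qquad\text{whenever }1\leq i\leq i'\leq m+q.
\end{equation}
\end{lemma}

The next lemma is the source of all separation in this paper. Its proof tests the quadratic $(A-a\rmI)(A-b\rmI)$ on Ritz vectors, as in Lehmann's inclusion intervals; see~\cite[Chapter~10]{Parlett:98}.
\begin{lemma}
\label{lem.necessity}
Let $A$ be Hermitian, let $\calS$ be a subspace that contains no eigenvector of $A$, and let $q=\dim(\calS+A\calS)-\dim\calS$. Then the spectrum of $A$ $q$-separates the Ritz values of $A$ on $\calS$.
\end{lemma}
\begin{proof}
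If $q=0$, then $\calS$ is invariant and so is trivial. Let $q\geq1$. Write $T$ for the compression of $A$ to $\calS$, and let $\set{y_l}_{l=1}^m$ be an orthonormal eigenbasis of $T$ with eigenvalues $\set{\theta_l}_{l=1}^m$. We verify~\eqref{eq.counting}. Put $a=\theta_{i'}$, $b=\theta_{i-q}$ and $r=i'-i+1$, and suppose that $(a,b)$ contains fewer than $r$ eigenvalues of $A$. Then every subspace of dimension at least $r$ contains a nonzero vector that is orthogonal to all eigenvectors of $A$ with eigenvalues in $(a,b)$. Call such a vector \textit{exterior}.

First suppose that $a$ and $b$ are finite. The span of $y_{i-q},\dotsc,y_{i'}$ has dimension $r+q$, and $A|_\calS-T$ has rank $q$. This span thus contains an exterior vector $y$ with $Ay=Ty$. For this vector,
\begin{equation*}
\ip{(A-a\rmI)(A-b\rmI)y}{y}=\ip{(T-b\rmI)y}{(T-a\rmI)y}=\sum_{l=i-q}^{i'}(\theta_l-a)(\theta_l-b)|\ip{y}{y_l}|^2\leq0.
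\end{equation*}
Since $(x-a)(x-b)\geq0$ off $(a,b)$ and $y$ is exterior, this forces $(A-a\rmI)(A-b\rmI)y=0$. The vector $(A-b\rmI)y=(T-b\rmI)y$ lies in $\calS$. If it is zero then $y$ is an eigenvector of $A$, and otherwise it is one itself. Both are impossible. This argument includes the case $a=b$.

Next suppose that $a$ is finite and $b=\infty$. The span of $y_1,\dotsc,y_{i'}$ has dimension at least $r$, and so contains an exterior vector $y$. Then $\ip{Ay}{y}\geq a\ip{y}{y}$, while $y$ is a combination of eigenvectors with eigenvalues at most $a$. Hence $Ay=ay$, a contradiction. The case where $a=-\infty$ and $b$ is finite is symmetric, using the $m+q-i+1\geq r$ vectors $y_{i-q},\dotsc,y_m$. Finally, if $(a,b)=\bbR$, then $A$ has at least $\dim(\calS+A\calS)=m+q\geq r$ eigenvalues there.
\end{proof}

For the converse, we use the sufficiency half of the Scalar Separation Theorem in an explicit form. The result is due to~\cite{deBoorS:86}, and we include the proof because Section~3 needs the formula. It uses the classical device of taking the squared coordinates of a vector to be residues whose signs are fixed by interlacing; see~\cite{Scott:79}, and see~\cite[Theorem~2 and Lemma~5]{CahillFMPS:13} for its form for rank-one updates.
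\begin{lemma}
\label{lem.scalar}
Let $\beta_1>\dots>\beta_m$ with $m\geq1$, and let $\Lambda\subset\bbR$ be a finite set that meets each of the $m+1$ components of $\bbR\setminus\set{\beta_i}_{i=1}^m$. Let $D$ be the diagonal matrix with entries $\Lambda$. Then there is a vector $v\in\bbR^\Lambda$ with positive entries such that the Ritz values of $D$ on $\mathrm{span}\set{v,\dotsc,D^{m-1}v}$ are $\set{\beta_i}_{i=1}^m$. If $|\Lambda|=m+1$, one may take
\begin{equation}
\label{eq.weights}
[v(x)]^2=w_\Lambda(x):=\biggl(\,\prod_{i=1}^m(x-\beta_i)\prod_{x'\in\Lambda\setminus\set{x}}(x-x')\biggr)^{-1}\qquad\forall x\in\Lambda.
\end{equation}
In particular, some real Jacobi matrix with spectrum $\Lambda$ has a leading $m\times m$ submatrix with spectrum $\set{\beta_i}_{i=1}^m$.
\end{lemma}
\begin{proof}
Let $b(x)=\prod_i(x-\beta_i)$, and let $\Lambda'\subseteq\Lambda$ consist of one point from each component. At the $l$th greatest point of $\Lambda'$, both products in the definition of $w_{\Lambda'}$ have sign $(-1)^{l-1}$, so $w_{\Lambda'}>0$. For any polynomial $g$, the sum $\sum_{x\in\Lambda'}w_{\Lambda'}(x)b(x)g(x)$ is a divided difference of $g$ of order $m$, and so vanishes if $\deg g<m$. Extend each $w_{\Lambda'}$ by zero, sum over all choices of $\Lambda'$, and add a unit mass at each root of $b$ that lies in $\Lambda$. This gives a positive function $w$ on $\Lambda$ with
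\begin{equation*}
\sum_{x\in\Lambda}w(x)b(x)g(x)=0\qquad\text{whenever }\deg g<m.
\end{equation*}
Put $v=\sqrt{w}$. The vectors $D^lv$ with $0\leq l<|\Lambda|$ form a basis, and $b(D)v$ is orthogonal to the first $m$ of them. If $T$ is the compression of $D$ to the span of these $m$ vectors, then $T^lv=D^lv$ for $l<m$, and $b(T)v$ is the projection of $b(D)v$, which is zero. As $v$ is cyclic for $T$, the characteristic polynomial of $T$ is $b$. Applying Gram-Schmidt to the whole basis turns $D$ into the required Jacobi matrix.
\end{proof}

We now set up the coupling. Let $h=j-k-1$. Deleting the $(k+1)$st block row and column of~\eqref{eq.block Jacobi} disconnects it, and so we consider real symmetric matrices of the form
\begin{equation}
\label{eq.three blocks}
A=\begin{bmatrix}T&Q&0\\Q^\rmT&B&R^\rmT\\0&R&S\end{bmatrix},
\end{equation}
where $T$, $B$ and $S$ have orders $kp$, $p$ and $hp$. For any $S\in\bbR^{hp\times hp}$, symmetric or not, and any $R\in\bbR^{hp\times p}$, we call $(S,R)$ \textit{balanced} if the square matrix $\begin{bmatrix}R&SR&\cdots&S^{h-1}R\end{bmatrix}$ is invertible. This holds vacuously when $h=0$. The same term applies to $(T,Q)$, with $k$ in place of $h$.
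\begin{lemma}
\label{lem.balanced}
If $(T,Q)$ and $(S,R)$ in~\eqref{eq.three blocks} are both balanced, then $A$ is similar to a real block Jacobi matrix whose leading $kp\times kp$ submatrix is similar to $T$.
\end{lemma}
\begin{proof}
Choose an orthonormal basis of $\bbR^{hp}$ adapted to the block Krylov spaces of $S$ and $R$. In this basis $S$ is block Jacobi, and $R$ is an invertible block followed by zero blocks. Do the same for $(T,Q)$, but list the blocks of that basis in reverse order. These two changes of basis put $A$ in the form~\eqref{eq.block Jacobi}.
\end{proof}

Now let $J_1,\dotsc,J_p$ be real Jacobi matrices of orders $k+1+\ell_c$, where $\ell_c\geq0$ and $\sum_c\ell_c=hp$. Write
\begin{equation}
\label{eq.summands}
J_c=\begin{bmatrix}T_c&q_c&0\\q_c^\rmT&b_c&r_c^\rmT\\0&r_c&S_c\end{bmatrix},
\end{equation}
where $T_c$ has order $k$ and $S_c$ has order $\ell_c$. The vector $q_c$ is cyclic for $T_c$, and $r_c$ is cyclic for $S_c$. After reordering coordinates, $J_1\oplus\dots\oplus J_p$ has the form~\eqref{eq.three blocks} with $T=\bigoplus_cT_c$, $Q=\bigoplus_cq_c$, $S=\bigoplus_cS_c$ and $R=\bigoplus_cr_c$, the $c$th column of $R$ being zero if $\ell_c=0$. The pair $(T,Q)$ is balanced, but $(S,R)$ is balanced only when all the $\ell_c$'s are equal. The last lemma is the nondegeneracy statement that lets us repair this. Its proof is also in the appendix.
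\begin{lemma}
\label{lem.rigidity}
Let $A$ be the reordered direct sum just described. Suppose that $C_1=C_1^\rmT\in\bbR^{kp\times kp}$, $C_2\in\bbR^{kp\times hp}$, $Y\in\bbR^{p\times hp}$ and $Z\in\bbR^{hp\times hp}$ satisfy
\begin{equation}
\label{eq.annihilator}
ZR=0,\qquad ZS=SZ+2RY,\qquad AC=CA,\qquad\text{where}\quad
C:=\begin{bmatrix}C_1&0&C_2\\0&0&Y\\C_2^\rmT&Y^\rmT&\frac12(Z+Z^\rmT)\end{bmatrix}.
\end{equation}
Then $C_1$, $C_2$, $Y$ and $Z$ are all zero.
\end{lemma}

The proof below combines two known ideas. One is to perturb a direct sum while keeping its spectrum, as is done in the inverse eigenvalue problem for graphs~\cite{BarrettFHHLS:17,MonfaredS:13}. The other is the invariance of block sizes under state feedback~\cite{Brunovsky:70}.

\begin{proof}[Proof of Theorem~\ref{thm.two spectra}]
($\Rightarrow$) Since the $E_i$'s in~\eqref{eq.block Jacobi} are invertible, a solution of $Jy=xy$ whose last block is zero is itself zero, by backward recursion. Thus every eigenspace has dimension at most $p$, which is (i). For the same reason, the span $\calS$ of the first $kp$ coordinate vectors contains no eigenvector of $J$. As $\dim(\calS+J\calS)-\dim\calS$ is the rank $p$ of $E_k$, Lemma~\ref{lem.necessity} gives (ii).

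($\Leftarrow$) Take indices $n_i$ as in~\eqref{eq.separation}, with $m=kp$ and $q=p$. For each $c=1,\dotsc,p$ we have
\begin{equation*}
\lambda_{n_c}>\theta_c>\lambda_{n_{c+p}}>\theta_{c+p}>\dots>\theta_{c+(k-1)p}>\lambda_{n_{c+kp}}.
\end{equation*}
Place these $k+1$ terms of $\lambda$ in a set $\Lambda_c$. Then add each unused term of $\lambda$ to some $\Lambda_c$ that does not yet contain its value, which is always possible by (i). The sets $\Lambda_c$ now partition $\lambda$, counting multiplicity, and $|\Lambda_c|=k+1+\ell_c$ with $\sum_c\ell_c=hp$. Lemma~\ref{lem.scalar} gives Jacobi matrices~\eqref{eq.summands} such that $J_c$ has spectrum $\Lambda_c$ and $T_c$ has spectrum $\set{\theta_{c+lp}}_{l=0}^{k-1}$. Their reordered direct sum $A$ has the form~\eqref{eq.three blocks}. It has spectrum $\lambda$, its block $T$ has spectrum $\theta$, and $(T,Q)$ is balanced. If $h=0$, Lemma~\ref{lem.balanced} finishes the proof, so let $h\geq1$.

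For a real skew-symmetric matrix $\Omega$ of order $jp$, write
\begin{equation*}
e^{\Omega}Ae^{-\Omega}=\begin{bmatrix}T_\Omega&Q_\Omega&X_\Omega\\Q_\Omega^\rmT&B_\Omega&R_\Omega^\rmT\\X_\Omega^\rmT&R_\Omega&S_\Omega\end{bmatrix}.
\end{equation*}
We seek a small $\Omega$ for which $T_\Omega=T$, $X_\Omega=0$ and $(S_\Omega,R_\Omega)$ is balanced. For invertible $G\in\bbR^{hp\times hp}$ and arbitrary $F\in\bbR^{p\times hp}$, define
\begin{equation*}
\Psi(\Omega,G,F):=\bigl(T_\Omega,\ X_\Omega,\ G(S_\Omega+R_\Omega F)G^{-1},\ GR_\Omega\bigr).
\end{equation*}
We regard $\Psi$ as a smooth map into the space of quadruples of real matrices of these sizes in which only the first is required to be symmetric. It sends $(0,\rmI,0)$ to $(T,0,S,R)$.

We claim that the derivative of $\Psi$ at $(0,\rmI,0)$ is onto. Every linear functional on the target space has the form
\begin{equation*}
(T',X',S',R')\mapsto\Tr(C_1T')+2\Tr(C_2^\rmT X')+\Tr(ZS')+2\Tr(YR')
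\end{equation*}
with $C_1$ symmetric. Suppose that such a functional vanishes on the range of the derivative. Varying $F$ in the direction $F'$ gives $\Tr(ZRF')=0$, so $ZR=0$. Varying $G$ in the direction $G'$ gives
\begin{equation*}
0=\Tr\bigl(Z(G'S-SG')\bigr)+2\Tr(YG'R)=\Tr\bigl(G'(SZ-ZS+2RY)\bigr),
\end{equation*}
so $ZS=SZ+2RY$. Varying $\Omega$ in the direction $\Omega'$ gives, with $C$ as in~\eqref{eq.annihilator},
\begin{equation*}
0=\Tr\bigl(C(\Omega'A-A\Omega')\bigr)=\Tr\bigl(\Omega'(AC-CA)\bigr).
\end{equation*}
As $AC-CA$ is skew-symmetric, it is zero. Thus~\eqref{eq.annihilator} holds, and the functional vanishes by Lemma~\ref{lem.rigidity}. This proves the claim.

By the implicit function theorem, $\Psi$ therefore maps each neighborhood of $(0,\rmI,0)$ onto a neighborhood of $(T,0,S,R)$. Choose the former so small that $(T,Q_\Omega)$ is balanced throughout it. Balanced pairs are dense in $\bbR^{hp\times hp}\times\bbR^{hp\times p}$: the determinant that defines them is a polynomial, and it is nonzero for the block shift paired with the first $p$ columns of the identity. Hence our neighborhood contains a point at which
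\begin{equation*}
\Psi(\Omega,G,F)=(T,0,\tilde S,\tilde R)
\end{equation*}
with $(\tilde S,\tilde R)$ balanced. Replacing $S_\Omega$ by $S_\Omega+R_\Omega F$ does not change the block Krylov spaces generated from $R_\Omega$, by induction on the step, and $G$ is only a change of basis. So $(S_\Omega,R_\Omega)$ is balanced as well. The real symmetric matrix $e^\Omega Ae^{-\Omega}$ thus has spectrum $\lambda$, has the form~\eqref{eq.three blocks} with leading block $T$, and satisfies the hypotheses of Lemma~\ref{lem.balanced}. That lemma gives the required block Jacobi matrix.
\end{proof}

\section{Constructing starting blocks from Ritz values}

Theorem~\ref{thm.two spectra} concerns recurrences that never deflate. In applications, $A$ is given, its order and multiplicities are arbitrary, and deflation does occur. When it does, $\calK_k$ can contain eigenvectors of $A$, so that some Ritz values have converged exactly and strict separation fails. For $p=1$ this is an all-or-nothing event, but for larger blocks it is not. The next result accounts for all of these possibilities. The converged values obey a majorization condition, and the others obey separation. Since the block sizes beyond step $k+1$ are now left free, no perturbation is needed and the starting block can be written down directly. Below, $\theta\setminus\gamma$ denotes removal of the terms of $\gamma$ from $\theta$, counting multiplicity.

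\begin{theorem}
\label{thm.construction}
Let $A$ be a Hermitian matrix over $\bbK$ with spectrum $\lambda$. Let $p_1\geq\dots\geq p_k\geq q\geq0$ be integers with $p_k\geq1$, and let $\theta$ be a real nonincreasing sequence of length $M=p_1+\dots+p_k$. There is a starting block over $\bbK$ with block sizes $(d_1,\dotsc,d_{k+1})=(p_1,\dotsc,p_k,q)$ and with Ritz values $\theta$ at step $k$ if and only if Step~A below can be performed. In that case, Step~B constructs one.
\begin{enumerate}
\renewcommand{\labelenumi}{\Alph{enumi}.}
\item Pick a common subsequence $\gamma$ of $\theta$ and $\lambda$, possibly empty, such that $\lambda\setminus\gamma$ $q$-separates $\theta\setminus\gamma$, and such that the multiplicities $\mu_1\geq\dots\geq\mu_t$ of the distinct values of $\gamma$ satisfy
\begin{equation}
\label{eq.majorization}
\sum_{i=1}^{r}\mu_i\leq\sum_{i=1}^{\min\set{r,k}}(p_i-q)\qquad\forall r=1,\dotsc,t.
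\end{equation}
\item Fix an orthonormal eigenbasis of $A$ indexed by the terms of $\lambda$. Write $\theta\setminus\gamma=\set{\theta'_i}_{i=1}^m$, and let $\zeta_1,\dotsc,\zeta_{m+q}$ be the terms of $\lambda\setminus\gamma$ selected by~\eqref{eq.separation}, with eigenvectors $u_1,\dotsc,u_{m+q}$.
\begin{enumerate}
\renewcommand{\labelenumii}{\Alph{enumi}.\arabic{enumii}}
\item For $c=1,\dotsc,q$, let $m_c$ be the number of indices $1\leq i\leq m$ with $i\equiv c\pmod q$. Form the weights~\eqref{eq.weights} from the corresponding values $\theta'_i$ and the set $\Lambda_c=\set{\zeta_i:i\equiv c}$, and let
\begin{equation*}
v_c=\sum_{i\equiv c}\sqrt{w_{\Lambda_c}(\zeta_i)}\,u_i.
\end{equation*}
\item Choose disjoint sets $X_1,\dotsc,X_q\subset\bbR$ that avoid $\gamma$ and have $|X_c|=m_c-k$. Let
\begin{equation*}
s_c=\prod_{x\in X_c}(A-x\rmI)\,v_c,\qquad y_x=\prod_{x'\in X_c\setminus\set{x}}(A-x'\rmI)\,v_c\quad\forall x\in X_c.
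\end{equation*}
\item Let $\calY$ consist of the vectors $y_x$, each labeled by $x$, and the eigenvectors belonging to the terms of $\gamma$, each labeled by its eigenvalue. Partition $\calY$ into nonempty groups of size at most $k$ so that no group repeats a label and, for each $i=1,\dotsc,k$, exactly $p_i-q$ groups have size at least $i$.
\item Let the columns of $V$ be $s_1,\dotsc,s_q$, followed by the sum of the vectors in each group.
\end{enumerate}
\end{enumerate}
\end{theorem}

When $q=0$, Steps~B.1 and~B.2 are empty, and~\eqref{eq.majorization} is Rosenbrock's condition~\cite{Rosenbrock:70} for a diagonalizable matrix. When $k=1$, the space $\calK_1$ is an arbitrary subspace, and the theorem refines the characterization of Fan and Pall~\cite{FanP:57} by also prescribing the rank $q$ of the residual. We illustrate the algorithm before proving that it works.

\begin{example}
Let $A=\mathrm{diag}(2,1,0,-1,-2)$, with standard basis $\set{e_n}_{n=1}^5$. We look for two starting vectors with $d_1=d_2=2$ whose Ritz values at step $2$ are $\theta=\set{\frac32,0,0,-\frac32}$. Thus we ask for a double Ritz value at a simple eigenvalue. Here $\calK_2$ will be a hyperplane that is not invariant, so $q=1$.

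In Step~A, the two zeros of $\theta$ cannot be $1$-separated, so one of them must have converged. We take $\gamma=\set{0}$, which satisfies~\eqref{eq.majorization}. The remaining values obey
\begin{equation*}
2>\tfrac32>1>0>-1>-\tfrac32>-2.
\end{equation*}
In Step~B.1 we have $m_1=3$, and~\eqref{eq.weights} gives the weight $(\frac72\cdot12)^{-1}=\frac1{42}$ at $\pm2$ and $(\frac54\cdot6)^{-1}=\frac2{15}$ at $\pm1$. Rescaling $v_1$ does not affect the spaces it generates, so we multiply these weights by $210$ and use
\begin{equation*}
v_1=\begin{bmatrix}\sqrt5&2\sqrt7&0&2\sqrt7&\sqrt5\end{bmatrix}^\rmT.
\end{equation*}
Step~B.2 calls for one nonzero number, and we choose $X_1=\set{1}$. Then $s_1=(A-\rmI)v_1$ and $y_1=v_1$. In Step~B.3 there is a single group $\set{v_1,e_3}$, with labels $1$ and $0$. Step~B.4 now gives
\begin{equation*}
V=\begin{bmatrix}(A-\rmI)v_1&v_1+e_3\end{bmatrix}
=\begin{bmatrix}\sqrt5&\sqrt5\\0&2\sqrt7\\0&1\\-4\sqrt7&2\sqrt7\\-3\sqrt5&\sqrt5\end{bmatrix}.
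\end{equation*}
To check this, note that $A(v_1+e_3)=Av_1$, so $\calK_2=\mathrm{span}\set{e_3,v_1,Av_1,A^2v_1}$. The vector $e_3$ contributes the Ritz value $0$. By symmetry, the other three vectors contribute $0$ and $\pm\beta$, where
\begin{equation*}
\beta^2=\frac{\ip{A^4v_1}{v_1}}{\ip{A^2v_1}{v_1}}=\frac{216}{96}=\frac94.
\end{equation*}
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm.construction}]
($\Leftarrow$) Suppose that Step~A has been performed. We first check that Step~B is well defined. By~\eqref{eq.majorization}, $\gamma$ has at most $M-kq$ terms. Hence $m\geq kq$, and each $m_c\geq k$. By~\eqref{eq.separation}, the $m_c+1$ points of $\Lambda_c$ strictly interlace the $m_c$ values $\theta'_i$ with $i\equiv c$, so Lemma~\ref{lem.scalar} applies in Step~B.1.

The collection $\calY$ has $M-kq=\sum_{i=1}^k(p_i-q)$ members. Put $p_i:=q$ for $i>k$. The Gale-Ryser theorem~\cite{Gale:57,Ryser:57} states that, for two partitions $\nu$ and $\kappa$ of the same integer, there is a zero-one matrix with row sums $\nu$ in which exactly $\kappa_i$ columns have sum at least $i$, for every $i$, if and only if $\sum_{i\leq r}\nu_i\leq\sum_{i\leq r}\kappa_i$ for all $r$. We apply this with labels as rows, groups as columns and $\kappa_i=p_i-q$. Here $\nu$ consists of $\mu_1,\dotsc,\mu_t$ followed by ones. For $r\leq t$ the required inequality is~\eqref{eq.majorization}. For $r>t$ it follows by induction on $r$: either $\kappa_r\geq1\geq\nu_r$, or $\kappa_r=0$ and the right-hand side is already the full sum. So Step~B.3 can be performed.

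Let $\calC$ be the span of the eigenvectors belonging to $\gamma$, and let
\begin{equation*}
\calS=\calC\oplus\bigoplus_{c=1}^q\mathrm{span}\set{v_c,Av_c,\dotsc,A^{m_c-1}v_c}.
\end{equation*}
The summands lie in mutually orthogonal invariant subspaces of $A$. By Lemma~\ref{lem.scalar}, the Ritz values of $A$ on $\calS$ are therefore $\theta$. It remains to show that $\calK_k=\calS$ and to compute the block sizes.

The map $g\mapsto g(A)v_c$ is injective on polynomials of degree at most $m_c$. The vectors $y_x$ with $x\in X_c$ come from a Lagrange basis of the polynomials of degree less than $m_c-k$, while $A^ls_c$ comes from a polynomial of degree exactly $m_c-k+l$. Consequently, the members of $\calY$ and the vectors $A^ls_c$ with $0\leq l\leq k$ are linearly independent, and omitting those with $l=k$ leaves a basis of $\calS$.

Let $x(y)$ be the label of $y\in\calY$. By construction, $(A-x(y)\rmI)y$ is either zero or one of the $s_c$'s. By induction on $l$,
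\begin{equation*}
A^ly-[x(y)]^ly\in\mathrm{span}\set{A^{l'}s_c:0\leq l'<l,\ 1\leq c\leq q}.
\end{equation*}
It follows that for $i=1,\dotsc,k+1$,
\begin{equation}
\label{eq.Krylov decomposition}
\calK_i=\mathrm{span}\set{A^ls_c:0\leq l<i,\ 1\leq c\leq q}\oplus\bigoplus_{\Gamma}\mathrm{span}\Bigl\{\sum_{y\in\Gamma}[x(y)]^ly:0\leq l<i\Bigr\},
\end{equation}
where $\Gamma$ runs over the groups. The labels within a group are distinct, so the summand for $\Gamma$ has dimension $\min\set{i,|\Gamma|}$ by the Vandermonde determinant. Thus $d_i$ equals $q$ plus the number of groups of size at least $i$. This is $p_i$ for $i\leq k$ and is $q$ for $i=k+1$. Taking $i=k$ in~\eqref{eq.Krylov decomposition} gives $\calK_k=\calS$.

($\Rightarrow$) Suppose that $V$ has the stated block sizes and Ritz values. Let $\calC$ be the span of all eigenvectors of $A$ that lie in $\calK_k$, and let $\gamma$ be the spectrum of $A$ on $\calC$. The restriction of $A$ to $\calC^\perp$ has spectrum $\lambda\setminus\gamma$. Its Ritz values on $\calS:=\calK_k\cap\calC^\perp$ are $\theta\setminus\gamma$, and $\calS$ contains none of its eigenvectors. Moreover,
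\begin{equation*}
\calK_{k+1}=\calK_k+A\calK_k=\calC\oplus(\calS+A\calS),
\end{equation*}
so $\dim(\calS+A\calS)-\dim\calS=q$. By Lemma~\ref{lem.necessity}, $\lambda\setminus\gamma$ $q$-separates $\theta\setminus\gamma$.

To prove~\eqref{eq.majorization} for a given $r$, we continue the recurrence artificially so that it does not deflate after step $k+1$. Write $\calK_{k+1}=\calK_k\oplus\calW_1$, and let $\calW_2,\dotsc,\calW_r$ be new spaces of dimension $q$. Define a linear operator $\tilde A$ on $\calK_k\oplus\calW_1\oplus\dots\oplus\calW_r$ that agrees with $A$ on $\calK_k$, maps $\calW_i$ isomorphically onto $\calW_{i+1}$ for $i<r$, and vanishes on $\calW_r$. The block Krylov spaces $\tilde\calK_i$ of $\tilde A$ and $V$ equal $\calK_i$ for $i\leq k+1$, and their block sizes equal $q$ for $k<i\leq k+r$.

Let $\chi$ be the monic polynomial of degree $r$ whose roots are the $r$ most frequent values of $\gamma$. Division by $\chi$ shows that
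\begin{equation*}
\tilde\calK_{k+r}=\chi(\tilde A)\calK_k+\tilde\calK_r.
\end{equation*}
The operator $\chi(\tilde A)$ vanishes on a subspace of $\calC\subseteq\calK_k$ of dimension $\mu_1+\dots+\mu_r$. Counting dimensions, again with $p_i:=q$ for $i>k$, gives
\begin{equation*}
M+rq\leq\Bigl(M-\sum_{i=1}^r\mu_i\Bigr)+\sum_{i=1}^rp_i,
\end{equation*}
which is~\eqref{eq.majorization}. So $\gamma$ is a valid choice in Step~A.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem.counting}}

\noindent
($\Rightarrow$) The terms $\lambda_{n_i},\dotsc,\lambda_{n_{i'}}$ all lie in $(\theta_{i'},\theta_{i-q})$, and their indices are distinct.

($\Leftarrow$) Let $I_l=(\theta_l,\theta_{l-q})$ for $l=1,\dotsc,m+q$. These intervals are nonempty, by~\eqref{eq.counting} with $i=i'=l$. By Hall's marriage theorem, it suffices to show that the union of any $r$ of them contains at least $r$ terms of $\lambda$. Consider one connected component of such a union, and let $i$ and $i'$ be the least and greatest indices of the chosen intervals that lie in it. Both endpoints of $I_l$ are nonincreasing in $l$, so this component is $(\theta_{i'},\theta_{i-q})$. It is made of at most $i'-i+1$ of the chosen intervals, and by~\eqref{eq.counting} it contains at least that many terms of $\lambda$. Summing over the components gives Hall's condition.

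\section{Proof of Lemma~\ref{lem.rigidity}}

\noindent
Let $Z_{cd}$ be the $\ell_c\times\ell_d$ block of $Z$ corresponding to $S_c$ and $S_d$, and let $Y_{cd}$ be the part of the $c$th row of $Y$ corresponding to $S_d$. Fix $c$ and $d$, possibly equal, with $\ell_d\leq\ell_c$. We show that $Y_{cd}=0$, and then that $Y_{dc}=0$.

For the first claim we may assume that $\ell_d\geq1$. The first two equations in~\eqref{eq.annihilator} give
\begin{equation*}
Z_{cd}r_d=0,\qquad Z_{cd}S_d=S_cZ_{cd}+2r_cY_{cd}.
\end{equation*}
Put $\eta_i=Y_{cd}S_d^ir_d$. By induction on $l$,
\begin{equation}
\label{eq.recursion}
Z_{cd}S_d^lr_d=2\sum_{i=0}^{l-1}\eta_iS_c^{l-1-i}r_c\qquad\forall l\geq0.
\end{equation}
Suppose that $Y_{cd}\neq0$. As $r_d$ is cyclic for $S_d$, there is a least index $s$ with $\eta_s\neq0$, and $s<\ell_d$. Since $\ell_d\leq\ell_c$, the vectors $S_c^ir_c$ with $0\leq i<\ell_d$ are linearly independent. The coefficient of $S_c^{\ell_d-1-s}r_c$ in~\eqref{eq.recursion} is $2\eta_s\neq0$ for $l=\ell_d$, and is zero for every $l<\ell_d$. This is impossible, because $S_d^{\ell_d}r_d$ is a linear combination of the vectors $S_d^lr_d$ with $l<\ell_d$. Hence $Y_{cd}=0$.

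For the second claim, let $C^{cd}$ be the submatrix of $C$ whose rows are the coordinates of $J_c$ and whose columns are those of $J_d$. Since $AC=CA$, we have $J_cC^{cd}=C^{cd}J_d$. Jacobi matrices have simple spectra, so
\begin{equation*}
C^{cd}=\sum_x\alpha_x\,\psi_{c,x}^{}\psi_{d,x}^\rmT
\end{equation*}
for some scalars $\alpha_x$, where $x$ runs over the common eigenvalues of $J_c$ and $J_d$, and $\psi_{c,x}$ and $\psi_{d,x}$ are corresponding eigenvectors. By the form of $C$ and the first claim, row $k+1$ of $C^{cd}$ is zero. As the $\psi_{d,x}$'s are independent, $\psi_{c,x}(k+1)=0$ whenever $\alpha_x\neq0$. For such $x$, the first $k$ entries of $\psi_{c,x}$ form an eigenvector $\varphi_x$ of $T_c$ with eigenvalue $x$; this vector is nonzero because no eigenvector of a Jacobi matrix has first entry zero. Again by the form of $C$, the first $k$ entries of column $k+1$ of $C^{cd}$ are zero, that is,
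\begin{equation*}
\sum_{x:\,\alpha_x\neq0}\alpha_x\,\psi_{d,x}(k+1)\,\varphi_x=0.
\end{equation*}
The $\varphi_x$'s are independent, so $\alpha_x\psi_{d,x}(k+1)=0$ for all $x$. Thus all of column $k+1$ of $C^{cd}$ is zero. Its last $\ell_c$ entries are $Y_{dc}^\rmT$, and so $Y_{dc}=0$.

Every pair of indices can be ordered so that $\ell_d\leq\ell_c$, and so we have shown that $Y=0$. Now $Z$ commutes with $S$ and annihilates $R$. The columns of the matrices $S^lR$ with $l\geq0$ span $\bbR^{hp}$, so $Z=0$. With $Y$ and $Z$ zero, the $(3,1)$ and $(3,2)$ blocks of $AC=CA$ read
\begin{equation*}
SC_2^\rmT=C_2^\rmT T,\qquad C_2^\rmT Q=0.
\end{equation*}
Hence $C_2^\rmT T^lQ=0$ for all $l$, and $C_2=0$ because $(T,Q)$ is balanced. The $(1,1)$ and $(1,2)$ blocks then read $TC_1=C_1T$ and $C_1Q=0$, and so $C_1=0$ for the same reason.

\begin{thebibliography}{99}

\bibitem{BarrettFHHLS:17}
W.~Barrett, S.~Fallat, H.~T.~Hall, L.~Hogben, J.~C.-H.~Lin, B.~L.~Shader, Generalizations of the strong Arnold property and the minimum number of distinct eigenvalues of a graph, Electron. J. Combin. 24 (2017) P2.40.

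\bibitem{BoleyG:87}
D.~Boley, G.~H.~Golub, A survey of matrix inverse eigenvalue problems, Inverse Problems 3 (1987) 595--622.

\bibitem{Brunovsky:70}
P.~Brunovsk\'y, A classification of linear controllable systems, Kybernetika 6 (1970) 173--188.

\bibitem{CahillFMPS:13}
J.~Cahill, M.~Fickus, D.~G.~Mixon, M.~J.~Poteet, N.~Strawn, Constructing finite frames of a given spectrum and set of lengths, Appl. Comput. Harmon. Anal. 35 (2013) 52--73.

\bibitem{CastilloG:26}
K.~Castillo, G.~Gordillo-N\'u\~nez, Wendroff's theorem beyond consecutive degrees and related inverse spectral problems, arXiv:2602.20894 (2026).

\bibitem{deBoorS:86}
C.~de Boor, E.~B.~Saff, Finite sequences of orthogonal polynomials connected by a Jacobi matrix, Linear Algebra Appl. 75 (1986) 43--55.

\bibitem{DuintjerTebbensM:12}
J.~Duintjer Tebbens, G.~Meurant, Any Ritz value behavior is possible for Arnoldi and for GMRES, SIAM J. Matrix Anal. Appl. 33 (2012) 958--978.

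\bibitem{DuranL:96}
A.~J.~Dur\'an, P.~L\'opez-Rodr\'iguez, Orthogonal matrix polynomials: zeros and Blumenthal's theorem, J. Approx. Theory 84 (1996) 96--118.

\bibitem{FanP:57}
K.~Fan, G.~Pall, Imbedding conditions for Hermitian and normal matrices, Canad. J. Math. 9 (1957) 298--304.

\bibitem{Gale:57}
D.~Gale, A theorem on flows in networks, Pacific J. Math. 7 (1957) 1073--1082.

\bibitem{GolubU:77}
G.~H.~Golub, R.~Underwood, The block Lanczos method for computing eigenvalues, in: Mathematical Software III, Academic Press, 1977, pp.~361--377.

\bibitem{MonfaredS:13}
K.~Hassani Monfared, B.~L.~Shader, Construction of matrices with a given graph and prescribed interlaced spectral data, Linear Algebra Appl. 438 (2013) 4348--4358.

\bibitem{KubinovaS:20}
M.~Kub\'inov\'a, K.~M.~Soodhalter, Admissible and attainable convergence behavior of block Arnoldi and GMRES, SIAM J. Matrix Anal. Appl. 41 (2020) 464--486.

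\bibitem{Parlett:98}
B.~N.~Parlett, The Symmetric Eigenvalue Problem, SIAM, 1998.

\bibitem{Rosenbrock:70}
H.~H.~Rosenbrock, State-Space and Multivariable Theory, Nelson, 1970.

\bibitem{Ryser:57}
H.~J.~Ryser, Combinatorial properties of matrices of zeros and ones, Canad. J. Math. 9 (1957) 371--377.

\bibitem{Scott:79}
D.~S.~Scott, How to make the Lanczos algorithm converge slowly, Math. Comp. 33 (1979) 239--247.

\bibitem{SimonovaT:25}
D.~\v{S}imonov\'a, P.~Tich\'y, On finite precision block Lanczos computations, preprint (2025).

\bibitem{Wendroff:61}
B.~Wendroff, On orthogonal polynomials, Proc. Amer. Math. Soc. 12 (1961) 554--555.

\end{thebibliography}

\end{document}
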